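\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\J}[3]{\{#1,#2,#3\}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\diag}{\operatorname{diag}}

\title{Chains of length four on the set of tripotents in a JBW$^*$-triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For tripotents $u,e$ in a JB$^*$-triple, $u\le_h e$ means that $u=\J eue$. We prove that, in every JBW$^*$-triple, chains of length four describe the transitive hull of $\le_h$, and we characterize this hull by means of a center-valued determinant. The least sufficient length is four if the triple contains the symmetric $3\times3$ matrices, three if it contains the symmetric $2\times 2$ matrices but not the $3\times3$ ones, and one otherwise. This answers several questions of Hamhalter, Kalenda and Peralta. In general JB$^*$-triples there is no bound.
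\end{abstract}

\maketitle

\section{Introduction}

JB$^*$-triples are complex Banach spaces carrying a triple product $\J\cdot\cdot\cdot$. They include JB$^*$-algebras and C$^*$-algebras, the latter with $\J abc=\frac12(ab^*c+cb^*a)$. Those which are dual spaces are called JBW$^*$-triples. We refer to \cite[Section 1]{HKP} for the axioms and the background.

An element $e$ of a JB$^*$-triple $M$ is a \emph{tripotent} if $\J eee=e$. Its Peirce-$2$ subspace $M_2(e)=\{x;\ \J eex=x\}$ is then a JB$^*$-algebra with unit $e$, product $\J xey$ and involution $\J exe$. It is a JBW$^*$-algebra if $M$ is a JBW$^*$-triple. We write $\Mat_n$ for the complex $n\times n$ matrices, and $(\Mat_n)_s$ and $(\Mat_n)_a$ for the symmetric and antisymmetric ones.

\subsection{The relations and earlier results}

Hamhalter, Kalenda and Peralta \cite{HKP} studied the following relations between tripotents:
\begin{itemize}
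\item $u\le e$ if $u$ is a projection in $M_2(e)$;
\item $u\le_h e$ if $u=\J eue$, that is, if $u$ is self-adjoint in $M_2(e)$;
\item $u\le_{hc}e$ if $\lambda u\le_h e$ for some scalar with $|\lambda|=1$;
\item $u\le_2 e$ if $u\in M_2(e)$.
\end{itemize}
The transitive hulls of $\le_h$ and $\le_{hc}$ are denoted by $\le_{h,t}$ and $\le_{hc,t}$. For each index $\kappa$, the symbol $u\sim_\kappa e$ stands for $u\le_\kappa e\le_\kappa u$. This is equivalent to the conjunction of $u\le_\kappa e$ and $u\sim_2e$. A \emph{chain of length $k$} from $u$ to $e$ is a sequence
$$u=v_0\le_h v_1\le_h\dots\le_h v_k=e.$$
If $u\sim_2e$, all its links are $\sim_h$. One more preorder from \cite{HKP} is $\le_{n,t}$. We only need that $u\le_{n,t}e$ if and only if $u\le v\sim_2e$ for some tripotent $v$ \cite[Lemma 2.17]{HKP}. It agrees with $\le_2$ exactly in finite JBW$^*$-triples \cite[Proposition 3.1]{HKP}.

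The main results of \cite{HKP} describe $\sim_{h,t}$ and $\le_{h,t}$ in various classes of JBW$^*$-triples and bound the lengths of the chains. The bounds for $\sim_{h,t}$ are:
\begin{itemize}
\item $16$ in weak$^*$-closed right ideals of von Neumann algebras, and $4$ if there is no type II summand;
\item $2n-1$ in $(\Mat_n)_s$ and $2\lfloor n/2\rfloor-1$ in $(\Mat_n)_a$;
\item $3$ in Cartan factors of types 4 and 5, and $5$ in the Cartan factor of type 6.
\end{itemize}
The bounds for $\le_{h,t}$ are larger by one. The authors ask whether the dependence on $n$ can be removed. They leave open the infinite-dimensional factors $B(H)_s$ and $B(H)_a$ and the continuous algebras $H(W,\alpha)$. For these they ask whether any bound exists, and whether the hulls coincide with the coarser relations \cite[Sections 5.3, 5.6, 7 and 8]{HKP}.

In a unital C$^*$-algebra, a unitary is joined to $1$ by a chain of length $k$ exactly when it is a product of $k$ symmetries (see the proof of \cite[Proposition 4.2]{HKP}). Four symmetries suffice in $B(H)$ for infinite-dimensional $H$ \cite{HK} and in properly infinite von Neumann algebras \cite{Fillmore}. They also suffice in finite type I algebras when the determinant is $\pm1$ \cite{Radjavi,BNS}. For type II$_1$, the factorization of Broise \cite{Broise} was brought to sixteen factors in \cite{DT}, to six in \cite{BNS}, and recently to four by Wang, Wang and Zhang \cite{WWZ}.

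Thus the bound four for $\sim_{h,t}$ is known in von Neumann algebras, and it gives five for $\le_{h,t}$ there. These results do not pass to Jordan subalgebras, since all the partial products of the symmetries would have to stay in the subalgebra.

\subsection{Determinants and the main results}

An \emph{involution} of a von Neumann algebra $W$ will mean a linear $*$-antiautomorphism $\alpha$ with $\alpha^2=\mathrm{id}$. We put $H(W,\alpha)=\{x\in W;\ \alpha(x)=x\}$. By the structure theory of JBW-algebras (\cite[Chapters 5--7]{HS}, \cite{Shultz,Stacey}), every JBW$^*$-algebra $N$ has the form
\begin{equation}\label{eq:structure}
N=H(W,\alpha)\oplus^{\ell_\infty}\bigoplus_{j}^{\ell_\infty}L^\infty(\mu_j,C_j).
\end{equation}
Here $W$ has no finite type I summand, and each $C_j$ is a spin factor or a finite-dimensional simple JB$^*$-algebra. The second summand is the finite type I part of $N$.

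Each $C_j$ has a determinant, its generic norm (see \cite[Chapters II--V and VIII]{FK}). It is a homogeneous polynomial which vanishes exactly at the non-invertible elements. It satisfies
\begin{equation}\label{eq:det}
\det\Big(\sum_k\lambda_kp_k\Big)=\prod_k\lambda_k,\qquad \det\J xyx=(\det x)^2\,\overline{\det y},
\end{equation}
where the $p_k$ are orthogonal minimal projections with sum $1$. So unitaries have determinant of modulus one, and all other tripotents have determinant zero.

For $x\in N=M_2(e)$ let $\det_e x\in\bigoplus_jL^\infty(\mu_j)$ be the pointwise determinant of the finite type I component of $x$. If that part of $N$ is absent, conditions on $\det_e$ are void.

\begin{thm}\label{T:main}
Let $u,e$ be tripotents in a JBW$^*$-triple. The following assertions are equivalent.
\begin{enumerate}[$(i)$]
\item $u\le_{h,t}e$.
\item $u\le_{n,t}e$ and $\det_eu$ is real-valued.
\item There are tripotents with $u\le_hv_1\le_hv_2\le_hv_3\le_he$.
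\end{enumerate}
In particular, $u\sim_{h,t}e$ if and only if $u\sim_2e$ and $(\det_eu)^2=1$, and then a chain of $\sim_h$ of length four joins $u$ to $e$.
\end{thm}

\begin{thm}\label{T:exact}
Let $M$ be a JBW$^*$-triple. The least $k\ge1$ such that chains of length $k$ describe $\le_{h,t}$ in $M$ is
\begin{itemize}
\item $4$ if $M$ has a subtriple isomorphic to $(\Mat_3)_s$;
\item $3$ if it has a subtriple isomorphic to $(\Mat_2)_s$ but none isomorphic to $(\Mat_3)_s$;
\item $1$ otherwise.
\end{itemize}
The same values hold for $\sim_{h,t}$.
\end{thm}

The third case of Theorem~\ref{T:exact} is already contained in \cite[Section 8]{HKP}.

The paper proceeds as follows. Section~\ref{S:aux} collects tools for the algebras $H(W,\alpha)$. Section~\ref{S:inf} treats unitaries for properly infinite $W$, by a variant of the shift argument of \cite{HK,Fillmore}. Section~\ref{S:II} treats type II$_1$ and contains a real form of the commutator theorem of \cite{WWZ}. Section~\ref{S:nonunitary} removes the extra link for non-unitary tripotents. Section~\ref{S:finite} deals with factors of finite rank and proves the two theorems. Section~\ref{S:final} draws consequences and shows that the results fail for general JB$^*$-triples.

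\section{Algebras with an involution -- auxiliary results}\label{S:aux}

\subsection{Linked pairs}

For tripotents in a JBW$^*$-triple we write $a\approx b$ if $a\sim_ht\sim_hb$ for some tripotent $t$. This relation is reflexive and symmetric. It is also additive: if the $a_i$ are mutually orthogonal and $a_i\approx b_i$, then $\sum a_i\approx\sum b_i$, the sums being weak$^*$-convergent.

We call a pair $(u,e)$ \emph{linked} if there are tripotents $\tilde u,\tilde e$ with
$$u\approx\tilde u\le\tilde e\approx e.$$
If $u\sim_ht\sim_h\tilde u$, then $t\le_h\tilde e$ by \cite[Lemma 2.6]{HKP}. Hence a linked pair is joined by a chain of length four. Being linked can be checked summand by summand in an $\ell_\infty$-sum.

\subsection{Real elements}

From here to the end of Section~\ref{S:nonunitary}, $W$ is a von Neumann algebra with an involution $\alpha$, and $M=H(W,\alpha)$. The symbols $\sim$ and $\precsim$ without an index refer to Murray--von Neumann comparison in $W$, for which we use \cite[Chapters 6 and 8]{KR}. The central support of a projection $p$ is $c(p)$.

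We call $x\in W$ \emph{real} if $\alpha(x)=x^*$. The real elements form a weak$^*$-closed real $*$-algebra $R$, closed under polar decomposition, and $W=R+iR$. A self-adjoint element is real if and only if it lies in $M$. Bounded Borel functions of a normal element of $M$ belong to $M$.

For a tripotent $a\in M$ put $[a]=aa^*$. Then $\alpha([a])=a^*a$. Consequently $a\sim_2b$ means $[a]=[b]$, and $a\perp b$ means $[a][b]=0$.

Suppose that $p\sim\alpha(p)$ and $q\sim\alpha(q)$, as holds for real projections and for those of the form $[a]$. Then $c(p)$ is real. So are the largest central projection $z$ with $zp$ finite and the largest one with $zp\precsim zq$. All central decompositions below are therefore real.

We can \emph{change the unit}. For a tripotent $f\in M$, the formula $\alpha_f(x)=f\alpha(x)f^*$ defines an involution of $[f]W[f]$. The map $x\mapsto xf^*$ is a triple isomorphism of $M_2(f)$ onto $H([f]W[f],\alpha_f)$ which sends $f$ to the unit and preserves $[\,\cdot\,]$. The real central projections of the new algebra are the projections $z[f]$ with $z$ real and central in $W$.

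\begin{lemma}\label{L:real}
Let $p,q$ be real projections.
\begin{enumerate}[$(a)$]
\item Let $x^*x=p$ and $xx^*=q$. There is $h\in M_2(p)$ with $0\le h\le\pi$ and $\alpha(x)x=\ee^{2ih}p$. For any self-adjoint $h\in M_2(p)$ satisfying this equality, $x\ee^{-ih}$ is a real partial isometry from $p$ to $q$.
\item If $p\precsim q$, there is a real $o$ with $o^*o=p$ and $oo^*\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The element $\alpha(x)x$ is a unitary of $pWp$ fixed by $\alpha$, so the Borel calculus gives $h$. For $o=x\ee^{-ih}$ we get $\alpha(o)o=p$. Hence $\alpha(o)=\alpha(o)oo^*=o^*$.

$(b)$ Let $o_1$ be the sum of a maximal family of real partial isometries with orthogonal initial projections under $p$ and orthogonal final projections under $q$. Put $p'=p-o_1^*o_1$ and $q'=q-o_1o_1^*$. By maximality $q'Rp'=0$, so $q'Wp'=0$. For $z=c(p')$ we thus have $zq'=0$, and $zq\precsim zp\precsim zq$. By $(a)$ there is a real partial isometry $o_2$ from $zp$ to $zq$. Take $o=(1-z)o_1+o_2$.
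\end{proof}

Assertion $(a)$ of the next lemma is a real version of the description of products of two symmetries in \cite{BNS}.

\begin{lemma}\label{L:flip}
\begin{enumerate}[$(a)$]
\item If $w\in M$ is unitary and $ow^*o^*=w$ for a real unitary $o$, then $w\approx1$.
\item Let $a,b\in M$ be orthogonal tripotents with $[a]\precsim[b]$. For each tripotent $x\sim_2a$ there is $y\sim_2b$ with $x+y\approx a+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Let $p_+,p_-,p_0$ be the spectral projections of $w$ for the open upper half-circle, the open lower half-circle and $\{\pm1\}$. They are real, and $op_+o^*=p_-$. Then $s=op_++p_+o^*+p_0$ is a symmetry in $M$, and $sw^*s=p_-w+p_+w+p_0w=w$. So $w\sim_hs\sim_h1$.

$(b)$ After a change of unit, $a$ and $b$ are real projections with sum $1$. Choose a real $o$ with $o^*o=a$ and $b'=oo^*\le b$. Put $y=ox^*o^*+b-b'$. The real symmetry $s=o+o^*+b-b'$ satisfies $s(x+y)^*s=x+y$.
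\end{proof}

For a self-adjoint $h\in M$, let $\cL(h)$ be the complete lattice of real projections commuting with $h$.

\begin{lemma}\label{L:split}
Let $q\in\cL(h)$ and suppose that $qWq$ contains a copy of $\Mat_3$. Then $q$ majorizes two nonzero orthogonal members of $\cL(h)$ with the same central support.
\end{lemma}

\begin{proof}
Suppose not. Each $p\le q$ in $\cL(h)$ then satisfies $c(p)c(q-p)=0$, so it is central in $qWq$. Hence $hq$ is central in $qWq$, and all real subprojections of $q$ belong to $\cL(h)$. It follows that $M_2(q)$ lies in the center of $qWq$. Therefore every $x\in qWq$ satisfies a quadratic equation with central coefficients, namely
$$x^2-(x+\alpha(x))x+\alpha(x)x=0.$$
Take matrix units $e_{ij}$ of $\Mat_3$ and $x=e_{12}+e_{23}$. Multiplying by $e_{11}$ on the left and by $e_{33}$ on the right gives $e_{13}=0$, a contradiction.
\end{proof}

\section{Unitaries in the properly infinite case}\label{S:inf}

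The first lemma is stated in a form that will also serve in Section~\ref{S:nonunitary}.

\begin{lemma}\label{L:ladder}
Let $b_0,b_1,\dots\in M$ be mutually orthogonal tripotents such that for each $n$ there is $m>n$ with
\begin{equation}\label{eq:room}
[b_0]+\dots+[b_n]\precsim[b_{n+1}]+\dots+[b_m].
\end{equation}
Let $f_k\sim_2b_k+b_{k+1}$ for $k\ge0$. Then there is a tripotent $w\ge b_0$ with
$$w\approx\sum_kf_{2k}\quad\mbox{and}\quad w-b_0\approx\sum_kf_{2k+1}.$$
\end{lemma}

\begin{proof}
Put $n_{-1}=-1$, $n_0=0$ and $x_0=b_0$. We construct increasing integers $n_i\equiv i \pmod 2$ and tripotents $x_i\sim_2b_{n_{i-1}+1}+\dots+b_{n_i}$.

Given $n_i$ and $x_i$, put
$$a=f_{n_{i-1}+1}+f_{n_{i-1}+3}+\dots+f_{n_i},\qquad b=f_{n_i+2}+f_{n_i+4}+\dots+f_{n_{i+1}-1}.$$
Here $n_{i+1}$ is chosen by \eqref{eq:room} so large that $[a]\precsim[b]$. Since $x_i+b_{n_i+1}\sim_2a$, Lemma~\ref{L:flip}$(b)$ gives $y\sim_2b$ such that $x_{i+1}=b_{n_i+1}+y$ satisfies $x_i+x_{i+1}\approx a+b$.

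The tripotent $a+b$ is the sum of the $f_k$ with $k\equiv i\pmod2$ and $n_{i-1}<k<n_{i+1}$. Put $w=\sum_ix_i$. Adding the relations over even $i$, and then over odd $i$, gives the two assertions.
\end{proof}

The next lemma is a real counterpart of the decomposition used in \cite{Fillmore}.

\begin{lemma}\label{L:sequence}
Let $W$ be properly infinite and let $h\in M$ be self-adjoint. There are orthogonal projections $p_0,p_1,\dots\in\cL(h)$ with sum $1$ such that $p_0\precsim p_1\sim p_2\sim\cdots$.
\end{lemma}

\begin{proof}
Write $\cL=\cL(h)$. Call an orthogonal sequence in $\cL$ \emph{growing} if $0\ne q_0\precsim q_1\precsim\cdots$. We first show that every nonzero properly infinite $q\in\cL$ majorizes a growing sequence. Let $f$ be the supremum of the finite members of $\cL$ under $q$.

\emph{Case $f\ne q$.} Choose a nonzero countably decomposable projection $P\le q-f$ in $W$. The projection
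$$q'=\bigvee_{t\in\mathbb Q}\ee^{ith}(P\vee\alpha(P))\ee^{-ith}$$
is a countably decomposable member of $\cL$ under $q-f$. Every nonzero member of $\cL$ under $q'$ is properly infinite. By Lemma~\ref{L:split} and an exhaustion over the center, each such member is the sum of two members of $\cL$ with the same central support. Iterating, we obtain an orthogonal sequence in $\cL$ under $q'$ whose terms all have central support $c(q')$. They are properly infinite and countably decomposable, hence equivalent.

\emph{Case $f=q$.} We construct a growing sequence of finite projections, starting from any nonzero finite $q_0\le q$ in $\cL$. Given $q_0,\dots,q_n$, the projection $r=q-q_0-\dots-q_n$ is properly infinite and $c(r)=c(q)$. It is the supremum of the upward directed family $\mathcal F$ of finite members of $\cL$ under it.

Let $z\le c(q_n)$ be a nonzero real central projection. Take a normal trace $\tau$ with $0<\tau(zq_n)<\infty$. As $zr$ majorizes infinitely many orthogonal copies of $zq_n$, we have $\tau(zr)=\infty$. So $\tau(zg)>\tau(zq_n)$ for some $g\in\mathcal F$. By comparison, $z'q_n\precsim z'g$ for a nonzero real central $z'\le z$. An exhaustion gives a centrally orthogonal sum $q_{n+1}=\sum z_\gamma g_\gamma\le r$ with $q_n\precsim q_{n+1}$. It is finite and belongs to $\cL$.

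Now add up, term by term, a maximal family of mutually orthogonal growing sequences. We get a growing sequence $(q_k)$ with sum $q$ such that $p_0=1-q$ is finite. In particular $c(q)=1$. Split the indices into infinite sets $I_1,I_2,\dots$ and put $p_j=\sum_{k\in I_j}q_k$. Then $q\precsim p_j\le q$, so $p_j\sim q$ for all $j\ge1$. Thus $q$ is properly infinite, and $p_0\precsim q$.
\end{proof}

\begin{prop}\label{P:inf}
Let $W$ be properly infinite. For each unitary $u\in M$ there is a unitary $w\in M$ with $u\approx w\approx1$.
\end{prop}

\begin{proof}
Write $u=\ee^{ih}$ with $h\in M$ self-adjoint, and take $(p_k)$ from Lemma~\ref{L:sequence}. Apply Lemma~\ref{L:ladder} with $b_k=up_k$, with $f_k=p_k+p_{k+1}$ for even $k$, and with $f_k=b_k+b_{k+1}$ for odd $k$. It gives $w\approx1$ and $w-b_0\approx u-b_0$. Hence $w\approx u$.
\end{proof}

\section{Unitaries in the type II$_1$ case}\label{S:II}

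In this section $W$ is of type II$_1$ and $T$ is its center-valued trace. By uniqueness, $T$ commutes with $\alpha$. For $x\in W$ and $y\in M$ put
$$x\cdot y=xy\alpha(x)\in M.$$
Then $(xx')\cdot y=x\cdot(x'\cdot y)$, and $x\cdot y=xyx^*$ for real $x$.

We follow the scheme of \cite[Sections 2 and 3]{WWZ}. A logarithm of trace zero is made smaller by multiplying along finite towers, this step is iterated, and a $2\times2$ reduction yields the four links. The commutative model is Kwapie\'n's coboundary theorem \cite{BBS}. Here, in addition, the towers and the limiting conjugation must be real. We use a different choice of towers (Lemma~\ref{L:contract}), which applies to every logarithm of trace zero and needs neither scalar compressions nor disintegration.

\begin{lemma}\label{L:cut}
Let $h\in M$ be self-adjoint, let $q\in\cL(h)$, and let $\zeta$ be a real central element with $0\le\zeta\le T(q)$. There is $p\le q$ in $\cL(h)$ with $T(p)=\zeta$.
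\end{lemma}

\begin{proof}
By Lemma~\ref{L:split}, each nonzero $r\in\cL(h)$ majorizes a nonzero $r'\in\cL(h)$ with $T(r')\le\frac12T(r)$: centrally choose the smaller of the two projections. So $r$ majorizes nonzero members of $\cL(h)$ whose traces have arbitrarily small norm.

Let $p\le q$ be maximal in $\cL(h)$ subject to $T(p)\le\zeta$. If $T(p)\neq\zeta$, then $z(\zeta-T(p))\ge\delta z$ for some $\delta>0$ and some nonzero real central projection $z$. Then $z(q-p)\ne0$, and a small piece of it can be added to $p$. This contradicts maximality.
\end{proof}

\subsection{Towers}

A \emph{system} is a pair $(\cP,h)$ of the following kind. The family $\cP$ consists of orthogonal real projections, with sum $b$. The element $h\in M_2(b)$ is self-adjoint, commutes with $\cP$, and satisfies $T(h)=0$. We denote by $\cU(\cP)$ the set of unitaries of $M_2(b)$ commuting with $\cP$.

Fix $m>0$ with $\norm h\le m\le\pi$, and put $\varepsilon=m/20$. A \emph{tower} consists of \emph{levels} $p_1,\dots,p_n\in\cL(h)$, where $n\ge2$, and \emph{weights} $\lambda_1,\dots,\lambda_n\in\mathbb R$. The levels are required to be nonzero, orthogonal and equivalent, and each of them lies under a member of $\cP$. The weights must satisfy
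$$\sum_j\norm{(h-\lambda_j)p_j}\le\varepsilon,\qquad\sum_j|\lambda_j|\le2m.$$
The \emph{total weight} of the tower is $\sigma=\sum_j\lambda_j$.

\begin{lemma}\label{L:step}
Consider a family of mutually orthogonal towers. Let $d$ be the sum of all their levels and let $l=b-d$. Let $\cP'$ consist of the first levels of the towers and of the projections $lp$, $p\in\cP$, and let $b'$ be the sum of $\cP'$. There are a system $(\cP',h')$, a real unitary $\theta$ and an isometry $\Phi\colon\cU(\cP')\to\cU(\cP)$ such that:
\begin{enumerate}[$(i)$]
\item $h'l=hl$, and $\norm{(h'-\sigma)p_1}\le2\varepsilon$ for each tower;
\item $b'\Phi(y)=\Phi(y)b'=y$ and $\ee^{ih}\cdot\Phi(y)=(\theta\ee^{ih'})\cdot\Phi(y)$ for $y\in\cU(\cP')$;
\item $\norm{\Phi(b')-b}\le5m$;
\item $\theta-1\in dWd$ and $T(d)\le2T(b-b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a tower. Choose real partial isometries $o_j$ from $p_1$ to $p_j$, with $o_1=p_1$. Put $k_j=o_j^*(h-\lambda_j)o_j$ and
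$$G_1=p_1,\qquad G_{j+1}=o_{j+1}o_j^*\ee^{ih}G_j,\qquad G=\ee^{ih}G_n.$$
Then $G=\ee^{i\sigma}o_n\ee^{ik_n}\cdots\ee^{ik_1}$. Therefore $\alpha(G)G=\ee^{2i\sigma}D(1)$, where
$$D(t)=\ee^{itk_1}\cdots\ee^{itk_n}\ee^{itk_n}\cdots\ee^{itk_1}p_1\in M_2(p_1).$$

For $0\le t\le1$ we have $\norm{D(t)-p_1}\le2\varepsilon<1$. Using the principal logarithm in $p_1Wp_1$, put $k=\frac1{2i}\log D(1)$. It is a self-adjoint element of $M_2(p_1)$, and $\norm k\le\arcsin\varepsilon\le2\varepsilon$. Differentiating the logarithmic series under the trace gives
$$\tfrac{d}{dt}T(\log D(t))=T(D'(t)D(t)^*)=2i\sum_jT(k_j).$$
Hence $T(k)=\sum_jT(k_j)$.

Define $h'p_1=\sigma p_1+k$. Then $T(h'p_1)=\sum_jT(hp_j)$. By Lemma~\ref{L:real}$(a)$, $G=\rho\,\ee^{ih'p_1}$ for a real partial isometry $\rho$ from $p_1$ to $p_n$. On $p_1+\dots+p_n$ define
$$\theta=\rho+\sum_{j<n}o_jo_{j+1}^*.$$
Do this for every tower, and put $h'l=hl$ and $\theta(1-d)=1-d$. Then $T(h')=T(h)=0$, so $(\cP',h')$ is a system, and $(i)$ holds. Assertion $(iv)$ follows from $n\le2(n-1)$.

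Let $y\in\cU(\cP')$. In each tower put $y_j=G_j\cdot(yp_1)$, a unitary of $M_2(p_j)$. Let $\Phi(y)$ be the sum of $yl$ and of all the $y_j$ from all towers. This defines an isometry into $\cU(\cP)$. We have
$$(\theta\ee^{ih'})\cdot y_{j+1}=(o_jo_{j+1}^*)\cdot y_{j+1}=\ee^{ih}\cdot y_j\quad(j<n),$$
and $(\theta\ee^{ih'})\cdot y_1=G\cdot y_1=\ee^{ih}\cdot y_n$. This proves $(ii)$.

Finally, for $y=b'$ we have $y_1=p_1$ and $\norm{y_{j+1}-p_{j+1}}\le\norm{y_j-p_j}+2\norm{hp_j}$. So $\norm{y_j-p_j}\le2(2m+\varepsilon)\le5m$, which gives $(iii)$.
\end{proof}

\begin{lemma}\label{L:contract}
Two successive applications of Lemma~\ref{L:step}, with the same $m$ and suitable towers, produce systems $(\cP',h')$ and $(\cP'',h'')$ with $\norm{h'}\le m$ and $\norm{h''}\le\frac34m$.
\end{lemma}

\begin{proof}
We begin with an observation valid for any system with $\norm h\le m$. Let $f_+\le\chi_{(0,\infty)}(h)$ and $f_-\le\chi_{(-\infty,0)}(h)$ be members of $\cL(h)$ which commute with $\cP$ and satisfy $c(f_+)c(f_-)\neq0$.

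\smallskip
$(*)$ \emph{There are $\lambda,\nu>0$, with $\lambda$ in the spectrum of $h$ on $f_+$ and $-\nu$ in its spectrum on $f_-$, with the following property. Whenever $n\ge2$ and $(n-1)\nu\le m$, there is a tower of $n$ levels under $f_++f_-$ with weights $\lambda,-\nu,\dots,-\nu$.}
\smallskip

To see this, shrink $f_\pm$ while keeping $c(f_+)c(f_-)\ne0$. First arrange that each lies under a member of $\cP$ and that $|h|\ge\delta$ on both, for some $\delta>0$. Then arrange that the two spectra have diameter at most $\varepsilon/(1+m/\delta)$. Pick $\lambda$ and $-\nu$ in these spectra. Every admissible $n$ is at most $1+m/\delta$. Lemma~\ref{L:cut} supplies orthogonal levels $p_1\le f_+$ and $p_2,\dots,p_n\le f_-$, all with the nonzero trace $\frac1n\min(T(f_+),T(f_-))$. This proves $(*)$.

\emph{First application.} Take a maximal orthogonal family of towers with $|\sigma|\le m/2$, and let $l$ be the remainder. By $(*)$ with $n=2$, the projections
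$$l\chi_{(m/2,\infty)}(h)\quad\mbox{and}\quad l\chi_{(-\infty,-m/2)}(h)$$
are centrally orthogonal. Let $z$ be the central support of the first. Lemma~\ref{L:step}$(i)$ gives
$$\norm{h'}\le m,\qquad zh'\ge-0.6m,\qquad(1-z)h'\le0.6m.$$

\emph{Second application.} In the system $(\cP',h')$ take a maximal orthogonal family of towers of two kinds: those under $z$ with $\varepsilon\le\sigma\le0.65m$, and those under $1-z$ with $\varepsilon\le-\sigma\le0.65m$. On their first levels, $|h''|\le0.65m+2\varepsilon=\frac34m$. Let $l$ now denote the new remainder.

Each tower under $z$ satisfies $\sum_jT(h'p_j)\ge(\sigma-\varepsilon)T(p_1)\ge0$. As $T(zh')=0$, it follows that $T(zlh')\le0$. Consequently
$$f_+=zl\chi_{(3m/4,\infty)}(h')\quad\mbox{and}\quad f_-=zl\chi_{(-\infty,0)}(h')$$
satisfy $c(f_+)\le c(f_-)$.

If $f_+\neq0$, then $(*)$ gives $\frac34m\le\lambda\le m$ and $0<\nu\le0.6m$. Let $n$ be the largest integer with $\sigma=\lambda-(n-1)\nu\ge\varepsilon$. Then $n\ge2$, $(n-1)\nu\le m$ and $\sigma<\varepsilon+\nu\le0.65m$. The resulting tower contradicts maximality.

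So $f_+=0$ and $\norm{zlh'}\le\frac34m$. The same argument with $-h'$ applies under $1-z$.
\end{proof}

\subsection{Passing to the limit}

\begin{prop}\label{P:fixed}
For every unitary $g\in W$ there are a unitary $a\in M$ and a real unitary $o$ such that $ga\alpha(g)=oao^*$.
\end{prop}

\begin{proof}
Choose $h\in M$ with $0\le h\le\pi$ and $\alpha(g)g=\ee^{2ih}$. Choose $f\in\cL(h)$ with $T(f)=T(h)/\pi$, and put $h_0=h-\pi f$. Then $T(h_0)=0$ and $\norm{h_0}\le\pi$. By Lemma~\ref{L:real}$(a)$, $g=o_0\ee^{ih_0}$ with $o_0$ a real unitary.

Start from the system $(\{1\},h_0)$ and apply Lemma~\ref{L:contract} repeatedly. We get systems $(\cP_k,h_k)$ with
$$\norm{h_k}\le m_k=\pi(3/4)^{\lfloor k/2\rfloor}.$$
Let $b_k$ be the sum of $\cP_k$. Let $d_k$, $\theta_k$ and $\Phi_k\colon\cU(\cP_{k+1})\to\cU(\cP_k)$ be the data of Lemma~\ref{L:step}. Put
$$a_k=\Phi_0\cdots\Phi_{k-1}(b_k),\qquad\Theta_k=\theta_0\cdots\theta_{k-1}.$$
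Since the $\Phi_j$ are isometries, $\norm{a_{k+1}-a_k}\le5m_k$. So $(a_k)$ converges in norm to a unitary $a\in M$.

The projections $q_k=\bigvee_{j\ge k}d_j$ satisfy $T(q_k)\le2T(b_k-\inf_jb_j)$, so they decrease to $0$. Moreover, $\Theta_n(1-q_k)=\Theta_k(1-q_k)$ for $n\ge k$. Hence $(\Theta_k)$ converges strongly to a real isometry $\Theta$. It is unitary because $W$ is finite.

Let $j<k$. By Lemma~\ref{L:step}$(ii)$, $a_k$ commutes with $b_j$, and $b_ja_k$ belongs to the range of $\Phi_j$. The unitaries $\ee^{ih_j}$, $\theta_j$ and $\ee^{ih_{j+1}}$ act as the identity on $1-b_j$. Therefore $\ee^{ih_j}\cdot a_k=\theta_j\cdot(\ee^{ih_{j+1}}\cdot a_k)$. Combining these equalities gives
$$(\ee^{ih_0}\cdot a_k)\,\Theta_k=\Theta_k\,(\ee^{ih_k}\cdot a_k).$$
In the limit, $\ee^{ih_0}\cdot a=\Theta a\Theta^*$. Take $o=o_0\Theta$.
\end{proof}

For $W=V\oplus V^{\mathrm{op}}$ with the flip involution, Proposition~\ref{P:fixed} says that each unitary of $V$ is a commutator of two unitaries. That case is the theorem of \cite{WWZ}.

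\begin{prop}\label{P:II}
For each unitary $u\in M$ there is a unitary $w\in M$ with $u\approx w\approx1$.
\end{prop}

\begin{proof}
Write $u=\ee^{2ih}$ with $h\in M$ self-adjoint. Choose $p\in\cL(h)$ with $T(p)=\frac12$, and a real partial isometry $r$ from $p$ to $1-p$. Put $x=\ee^{ih}r\ee^{ih}$. The unitary
$$t=x+\alpha(x)=\ee^{ih}(r+r^*)\ee^{ih}\in M$$
satisfies $tu^*t=u$.

Apply Proposition~\ref{P:fixed} to $r^*x$ in $pWp$. We get a unitary $a$ of $M_2(p)$ and a real unitary $o$ of $pWp$ with $x\cdot a=(ro)\cdot a$. Put
$$w=a^*+x\cdot a,\qquad s=ro+(ro)^*.$$
Then $tat=x\cdot a$ and $t(x\cdot a)^*t=a^*$, so $tw^*t=w$. The same computation with $ro$ in place of $x$ gives $sw^*s=w$. As $s$ is a symmetry in $M$, we conclude that $u\sim_ht\sim_hw\sim_hs\sim_h1$.
\end{proof}

\section{Non-unitary tripotents}\label{S:nonunitary}

Here $W$ is again arbitrary. We decompose $u$ and $1$ into two interlacing sequences of blocks. The model is the CMV factorization of a unitary operator \cite{CMV}, in its block form \cite{Arl}.

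Let $x\le_2f$ be tripotents in $M$. A tripotent $x'\perp x$ is a \emph{partner} of $x$ in $f$ if $[x']\sim[x]$ and there is $f'\le f$ such that
\begin{itemize}
\item $x+x'\approx f'$;
\item for each $a'\sim_2x'$ there is $a\sim_2x$ with $a+a'\approx f'$.
\end{itemize}

\begin{lemma}\label{L:partner}
Let $x\perp y$ and $x+y\sim_2f$. There is a real central projection $z$ such that $zx$ has a partner in $zf$ and $(1-z)y$ has a partner in $(1-z)f$.
\end{lemma}

\begin{proof}
After a change of unit, $f=1$. Put $P=[x]$ and $\bar P=\alpha(P)$, and consider the real projections
$$A=P\wedge\bar P,\qquad B=(1-P)\wedge(1-\bar P).$$
Replacing $x$ by $y$ interchanges $A$ and $B$. By comparison it therefore suffices to find a partner of $x$ when $A\precsim B$. Choose a real $o$ with $o^*o=A$ and $oo^*\le B$, and put $f'=1-B+oo^*$.

As in the theory of two projections \cite{Halmos}, consider $D=P-\bar P$ and $S=\operatorname{sgn}D$. The kernel projection of $D$ is $A+B$. Since $DP=(1-\bar P)D$, the operator $|D|$ commutes with $P$, and $SP=(1-\bar P)S$. Also $\alpha(S)=-S$. Hence
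$$K=iS+o-o^*$$
is a real unitary of $f'Wf'$ with $K^*=-K$.

We have $oP=o=(1-\bar P)o$ and $o^*P=0=(1-\bar P)o^*$. Thus $KP=(1-\bar P)K$. Taking adjoints, we obtain $K\bar PK^*=f'-P$.

The map $\phi(a)=Ka^*K^*$ sends $M_2(f')$ to itself, and $\phi^2=\mathrm{id}$. For a tripotent $a$ we have $[\phi(a)]=K\alpha([a])K^*$. So $\phi$ maps the tripotents with $[a]=P$ bijectively onto those with $[a']=f'-P$. For each such $a$, the element $a+\phi(a)$ is a unitary of $M_2(f')$ fixed by $\phi$. By Lemma~\ref{L:flip}$(a)$, $a+\phi(a)\approx f'$. Finally $f'-P\sim\bar P\sim P$. Hence $x'=\phi(x)$ is a partner of $x$.
\end{proof}

\begin{prop}\label{P:nonunitary}
Let $u,u'\in M$ be orthogonal tripotents such that $u+u'$ is unitary and $c([u'])=1$. Then $(u,1)$ is linked.
\end{prop}

\begin{proof}
Put $g_0=1$, $g_1=u$ and $b_0=u'$. At step $n\ge0$ we have tripotents with $b_n\perp g_{n+1}$ and $b_n+g_{n+1}\sim_2g_n$, and we apply Lemma~\ref{L:partner} to them. On the central summand where $g_{n+1}$ has a partner in $g_n$, we stop.

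On the complementary summand, let $b_{n+1}$ be a partner of $b_n$ in $g_n$. Let $f_n\le g_n$ be the corresponding tripotent, so that $f_n\sim_2b_n+b_{n+1}$. Put $g_{n+2}=g_n-f_n$. Then
$$[b_{n+1}]+[g_{n+2}]=[g_n]-[b_n]=[g_{n+1}],$$
and the construction continues. Passing to central summands, we may assume that it either stops everywhere at the same step $n$ or never stops.

\emph{The construction stops at step $n$.} Let $x'$ be a partner of $g_{n+1}$ in $g_n$, with $g_{n+1}+x'\approx f'\le g_n$. Then $w_n=x'+g_n-f'$ satisfies $w_n\sim_2b_n$ and $w_n+g_{n+1}\approx g_n$. For $k=n-1,\dots,0$, choose successively $w_k\sim_2b_k$ with $w_k+w_{k+1}\approx f_k$. Put $G_{n+1}=g_{n+1}$ and $G_k=w_k+G_{k+1}$.

We have $G_{n+1}\approx g_{n+1}$ and $G_n\approx g_n$. Downward induction gives
$$G_k=(w_k+w_{k+1})+G_{k+2}\approx f_k+g_{k+2}=g_k.$$
Thus $u\approx G_1\le G_0\approx1$.

\emph{The construction never stops.} The projections $[b_k]$ are orthogonal and equivalent, and they have central support $1$. The tripotents
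$$Q=1-\sum_kf_{2k},\qquad u_\infty=u-\sum_kf_{2k+1}$$
satisfy $[u_\infty]=Q=1-\sum_k[b_k]$.

On any central summand where $[b_1]+\dots+[b_m]\precsim Q$ for all $m$, the projection $Q$ is properly infinite. By comparison we may therefore assume that either $Q$ is properly infinite, or $Q\precsim[b_1]+\dots+[b_m]$ for some $m$.

In the first case, Proposition~\ref{P:inf} applied in $QWQ$ gives $u_\infty\approx w_\infty\approx Q$. With $w$ from Lemma~\ref{L:ladder} we get
$$u\approx(w-b_0)+w_\infty\le w+w_\infty\approx1.$$

In the second case replace $b_1,f_0,f_1$ by $b_1+Q$, $f_0+Q$, $f_1+u_\infty$. Condition \eqref{eq:room} still holds, and Lemma~\ref{L:ladder} gives $u\approx w-b_0\le w\approx1$.
\end{proof}

\begin{cor}\label{C:H}
Suppose that $W$ has no finite type I summand. If $u\le v$ for a unitary $v\in M$, then $(u,1)$ is linked.
\end{cor}

\begin{proof}
Let $z=c([v-u])$. On $zW$ use Proposition~\ref{P:nonunitary}. On $(1-z)W$ the element $u$ is unitary, and Propositions~\ref{P:inf} and~\ref{P:II} apply to the properly infinite and the type II$_1$ parts.
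\end{proof}

\section{Factors of finite rank and the proofs of the theorems}\label{S:finite}

\begin{lemma}\label{L:fd}
Let $C$ be a finite-dimensional simple JB$^*$-algebra and let $u\in C$ be a tripotent with $\det u\in\mathbb R$. Then $(u,1)$ is linked. If $C$ has rank at most two, there is a chain of length three from $u$ to $1$.
\end{lemma}

\begin{proof}
\emph{The unitary case.} Write $u=\sum_{k=1}^n\lambda_kp_k$, where the $p_k$ are orthogonal minimal projections with sum $1$. For $j\ne k$ there is a symmetry $s$ of $C_2(p_j+p_k)$ exchanging $p_j$ and $p_k$. If $\xi,\eta,\gamma$ are unimodular and $\xi\eta=\gamma^2$, then $\xi p_j+\eta p_k\sim_h\gamma s$. Hence
\begin{equation}\label{eq:pair}
\xi p_j+\eta p_k\approx\xi'p_j+\eta'p_k\quad\mbox{whenever }\xi\eta=\xi'\eta'.
\end{equation}

Following \cite{Radjavi}, put $\pi_k=\lambda_1\cdots\lambda_k$ and
$$w=\pi_1p_1+\overline{\pi_1}p_2+\pi_3p_3+\overline{\pi_3}p_4+\cdots\qquad(n\mbox{ terms}).$$
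Applying \eqref{eq:pair} to the pairs $(1,2),(3,4),\dots$ gives $w\approx1$. Applying it to $(2,3),(4,5),\dots$ gives $w\approx u$. In both comparisons the unpaired coefficients agree up to sign, because $\pi_n=\pm1$.

\emph{The non-unitary case.} We may assume that $u\ne0$. If $C$ is $(\Mat_n)_s$, $\Mat_n$ or the complexified algebra of hermitian quaternionic matrices, then $C=H(W,\alpha)$, where $W$ is finite-dimensional and has no nontrivial real central projection. As $C$ is finite, $u$ is majorized by a unitary \cite[Lemma 3.2]{Finite}. So Proposition~\ref{P:nonunitary} applies.

Any element of a spin factor lies in a unital subalgebra isomorphic to $(\Mat_2)_s$, so the same conclusion holds in spin factors.

In the exceptional factor write $u=a+ib$ with $a,b$ self-adjoint, and choose minimal projections $p_1,p_2,p_3$ diagonalizing $a$. For $k=2,3$, the Peirce component $b_{1k}$ is a real multiple of a self-adjoint element $s_k$ of the same Peirce space with $s_k^2=p_1+p_k$. By the coordinatization theorem \cite[Chapter III]{Jacobson}, the self-adjoint part of $C$ can be identified with the hermitian $3\times3$ octonionic matrices so that $p_k=e_{kk}$ and $s_k=e_{1k}+e_{k1}$. All entries of $a$ and $b$ then lie in one copy of $\mathbb C$, namely one containing the $(2,3)$ entry of $b$. So $u$ lies in a unital subalgebra isomorphic to $\Mat_3$, which was treated above.

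\emph{Rank at most two.} The case of rank one and the case $u=0$ are trivial. In rank two, a unitary of determinant $1$ is $\approx1$ by \eqref{eq:pair}. If $u$ is unitary, changing the sign of one eigenvalue if necessary gives such a unitary $v\sim_hu$. If $u$ is minimal, choose $u'\perp u$ with $u+u'$ unitary. The determinant is a quadratic form vanishing at $u$ and $u'$, so $\det(u+\gamma u')=\gamma\det(u+u')$. Thus $u\le v=u+\gamma u'$ with $\det v=1$ for a suitable unimodular $\gamma$. In both cases $u\le_hv\approx1$.
\end{proof}

\begin{prop}\label{P:typeI}
The conclusions of Lemma~\ref{L:fd} hold for every tripotent $u$ with real-valued determinant in a summand $L^\infty(\mu,C)$ of \eqref{eq:structure}.
\end{prop}

\begin{proof}
First let $\dim C<\infty$. Then $L^\infty(\mu,C)=C(\Omega,C)$ for an extremally disconnected compact space $\Omega$ \cite[Section 3.1]{HKP}. Consider the set of $(\omega,t,\tilde u,\tilde e,s)\in\Omega\times C^4$ whose last four entries are tripotents satisfying
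$$u(\omega)\sim_ht\sim_h\tilde u\le\tilde e\sim_hs\sim_h1.$$
These conditions are identities in the triple product, so the set is compact. By Lemma~\ref{L:fd} it projects onto $\Omega$. Gleason's theorem \cite{Gleason} says that a continuous map of a compact Hausdorff space onto $\Omega$ has a continuous section. Such a section shows that $(u,1)$ is linked. Chains of length three are obtained in the same way.

Now let $C=\mathbb C1\oplus V\oplus iV$ be any spin factor, where $V$ is a real Hilbert space whose unit vectors are symmetries. Write $u=\lambda1+y_1+iy_2$ with measurable $V$-valued functions $y_1,y_2$. Apply the Gram--Schmidt process pointwise to $y_1,y_2$ followed by two fixed orthonormal vectors. It gives measurable, pointwise orthonormal functions $s_1,s_2$ whose span contains $y_1$ and $y_2$. The $L^\infty(\mu)$-span of $1,s_1,s_2$ is a unital subalgebra containing $u$. It is isomorphic to $L^\infty(\mu,(\Mat_2)_s)$ and has the same determinant, so the first part applies.
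\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
All chains ending at $e$ lie in $N=M_2(e)$, which we represent as in \eqref{eq:structure}. The implication $(iii)\Rightarrow(i)$ is trivial.

$(i)\Rightarrow(ii)$ By \cite[Lemma 2.7]{HKP} there is $v$ with $u\le v\sim_{h,t}e$. In particular $u\le_{n,t}e$. If $a\sim_hb$ are unitaries of $N$, then $(\det_ea)^2=(\det_eb)^2$ by \eqref{eq:det}. Hence $(\det_ev)^2=1$. At almost every point of each summand $L^\infty(\mu_j,C_j)$, either $u$ equals $v$, or $u$ is not unitary and has determinant zero. So $\det_eu$ is real-valued.

$(ii)\Rightarrow(iii)$ The tripotent $u$ is majorized by a unitary of $N$. By Corollary~\ref{C:H} and Proposition~\ref{P:typeI}, the pair $(u,e)$ is linked in every summand of \eqref{eq:structure}. Hence it is linked, and $(iii)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
\emph{Upper bounds.} Represent $M_2(e)$ as in \eqref{eq:structure}. If $W\neq0$, then Lemma~\ref{L:sequence} or Lemma~\ref{L:cut} gives three nonzero, orthogonal, equivalent real projections. By Lemma~\ref{L:real} they extend to real matrix units, so $H(W,\alpha)$ contains $(\Mat_3)_s$. Likewise, a factor $C_j$ of rank $n$ contains $(\Mat_n)_s$.

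So if $M$ does not contain $(\Mat_3)_s$, then $W=0$ and every $C_j$ has rank at most two. Theorem~\ref{T:main} and Proposition~\ref{P:typeI} then give chains of length three. If $M$ does not contain $(\Mat_2)_s$, then $W=0$ and every $C_j$ is $\mathbb C$. In that case $u\le_{h,t}e$ forces $u=\det_eu$ to be self-adjoint, that is, $u\le_he$.

\emph{Lower bounds.} We use the spectral obstruction familiar from \cite{HK,BNS}. If $v\approx e$, then $v=\J svs$ for a symmetry $s$ of $M_2(e)$. So $v$ is the image of its adjoint under an automorphism of $M_2(e)$, and its spectrum is invariant under complex conjugation.

Let $e$ be the unit of a copy of $(\Mat_n)_s$ in $M$, and put $\lambda=\ee^{i\pi/n}$. By Lemma~\ref{L:fd}, $\lambda e\sim_{h,t}e$. For $n=2$ we have $ie\not\approx e$, so length two is insufficient. For $n=3$, any $v\sim_h\lambda e$ has its spectrum in $\{\lambda,-\lambda\}$. This set is disjoint from its conjugate, so $v\not\approx e$, and length three is insufficient.
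\end{proof}

\section{Final overview and open problems}\label{S:final}

Theorem~\ref{T:main} replaces the bounds of \cite{HKP} by a single one, and Theorem~\ref{T:exact} gives the best bound in each JBW$^*$-triple. For instance, it equals four in $(\Mat_n)_s$ for $n\ge3$, in $(\Mat_n)_a$ for $n\ge6$, in the Cartan factor of type 6, and in every nonzero continuous $H(W,\alpha)$. The questions of \cite{HKP} on the coincidence of the relations and on direct sums are answered as follows.

\begin{cor}\label{C:final}
Let $M$ be a JBW$^*$-triple and let $u,e\in M$ be tripotents.
\begin{enumerate}[$(a)$]
\item Chains of length four describe $\le_{hc,t}$ and $\sim_{hc,t}$.
\item If $M_2(e)$ has no finite type I summand, then
$$u\le_{h,t}e\Leftrightarrow u\le_{n,t}e\qquad\mbox{and}\qquad u\sim_{h,t}e\Leftrightarrow u\sim_2e.$$
This covers all tripotents $e$ in a continuous JBW$^*$-triple and all tripotents of infinite rank in $B(H)_s$ and $B(H)_a$.
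\item In every Cartan factor, $\le_{hc,t}$ coincides with $\le_{n,t}$, and $\sim_{hc,t}$ coincides with $\sim_2$. In $B(H)_s$, the relation $\le_{hc,t}$ coincides with $\le_2$.
\item In an arbitrary $\ell_\infty$-sum of JBW$^*$-triples, $\le_{h,t}$ holds if and only if it holds in each coordinate.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Proposition 2.11]{HKP}, $u\le_{hc,t}e$ means that $\lambda u\le_{h,t}e$ for some unimodular $\lambda$. So $(a)$, $(b)$ and $(d)$ are immediate from Theorem~\ref{T:main}.

In a Cartan factor, $M_2(e)$ is a factor. Thus $\det_eu$, if present, is a scalar, and it becomes real when $u$ is multiplied by a suitable $\lambda$. This proves $(c)$, the last assertion because $B(H)_s$ is finite \cite[Remark 5.1]{HKP}.
\end{proof}

The bound in $(a)$ is also optimal.

\begin{example}
Let $|\beta|=1$ and $\beta^4\ne1$. In $\Mat_5$ and in $(\Mat_5)_s$, the unitary $u=\diag(\beta,1,1,1,1)$ satisfies $u\sim_{hc,t}1$, but no chain of $\le_{hc}$ of length three joins it to $1$.
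\end{example}

\begin{proof}
The first assertion follows from Corollary~\ref{C:final}$(c)$. A chain of length three would give $\lambda u=s_1s_2s_3$ with $|\lambda|=1$ and symmetries $s_j\in\Mat_5$. The matrix $s_1s_2=\lambda us_3$ is a rank-one perturbation of $\lambda s_3$. So at least three of its five eigenvalues lie in $\{\pm\lambda\}$. It is similar to its adjoint, so at least three lie in $\{\pm\overline\lambda\}$. Hence $\lambda^4=1$. Taking determinants gives $\lambda^5\beta=\pm1$, so $\beta^4=1$, a contradiction.
\end{proof}

The restriction to dual spaces cannot be dropped. The next example adapts the zero-of-sections argument used for the Pedersen--Petersen algebras (see \cite{BF}). It also shows that \cite[Proposition 2.25$(c)$]{HKP} fails for infinite families of JB$^*$-triples.

\begin{example}
For each $n\ge1$ there are a unital C$^*$-algebra $E_n$ and a unitary $u_n\in E_n$ such that $u_n\sim_{h,t}1$, but no chain of length $n$ joins $u_n$ to $1$. Consequently $(u_n)\not\le_{h,t}1$ in the $\ell_\infty$-sum of the $E_n$.
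\end{example}

\begin{proof}
Let $E_n$ consist of the continuous functions from the sphere $S^{2n}$ to $\Mat_2$ whose diagonal entries are even and whose off-diagonal entries are odd. Put $u_n=\diag(i,-i)$.

Given $n$ symmetries in $E_n$, their $(1,2)$ entries form an odd map $S^{2n}\to\mathbb C^n$. By the Borsuk--Ulam theorem it has a zero. At that point all the symmetries are real diagonal matrices, so their product is not $u_n$.

On the other hand, choose $\delta>0$ so that the sets $\{x;\ |x_j|>\delta\}$ cover $S^{2n}$. Choose even continuous real functions $f_j$, vanishing where $|x_j|\le\delta$, with $\sum_jf_j=\pi/2$. Put $\varphi_j=\max(-1,\min(1,x_j/\delta))$ and
$$d_j=\diag(\ee^{if_j},\ee^{-if_j}),\qquad s_j=\begin{pmatrix}\sqrt{1-\varphi_j^2}&\varphi_j\\ \varphi_j&-\sqrt{1-\varphi_j^2}\end{pmatrix}.$$
Then $s_j$ is a symmetry in $E_n$ and $s_jd_js_j=d_j^*$. So $d_j=s_j(s_jd_j)$ is a product of two symmetries, and $u_n=\prod_jd_j$ is a finite product of symmetries.
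\end{proof}

We have not determined the analogue of Theorem~\ref{T:exact} for the relation $\le_{hc,t}$.

\begin{question}
In which JBW$^*$-triples do chains of $\le_{hc}$ of length three describe $\le_{hc,t}$?
\end{question}

\end{document}
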